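# The Revenue Cost of Anonymity under Limited Ambiguity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tzamos and Wilkens proved that anonymous truthful auctions approximate the optimal revenue within a factor $(3e^2+2)k\approx24.2k$ for $k$-ambiguous value distributions. They asked whether the factor drops to $\Theta(\log k)$ for regular distributions. We determine the worst-case factor for general distributions up to an additive constant: it is $k+\ln k-\ln\ln k+O(1)$. For regular distributions we answer their question affirmatively and find the leading constant: the factor is $(2+o(1))\ln k$. The upper bounds hold for digital goods, multi-unit auctions and position auctions. The lower bounds hold already for digital goods. A new mechanism is necessary, because their decreasing price mechanism loses a factor $\Omega(k)$ even for uniform distributions.

## 1. Introduction

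### Model

There are $n$ bidders with independent values $v_i\ge0$. The value $v_i$ is supported in $[a_i,b_i]$, where $a_1\ge\dots\ge a_n$ and $b_i$ may be infinite. Following [TW], the instance is **$k$-ambiguous**, for an integer $k\ge1$, if
$$b_i<a_{i-k-1}\qquad\text{for all } i\ge k+2.$$
The monopoly revenues $R_i=\sup_p p\Pr[v_i\ge p]$ are assumed finite. We put $a_i=R_i=0$ for $i>n$.

The distribution of $v_i$ is **regular** if $uV_i(u)$ is concave on $(0,1]$, where $V_i(u)=\sup\{p:\Pr[v_i\ge p]\ge u\}$.

A position environment has slots of weights $1\ge s_1\ge\dots\ge s_n\ge0$, and each bidder receives at most one slot. The $m$-unit environment has $m$ weights equal to $1$ and the rest $0$. Digital goods is the case $m=n$.

On bids $v$, a mechanism gives bidder $i$ expected weight $x_i(v)$ and charges her $\pi_i(v)$ in expectation. Her utility is $v_ix_i-\pi_i$. As in [TW], all mechanisms are dominant-strategy truthful and individually rational at every profile. A mechanism is **anonymous** if permuting the bids permutes $x$ and $\pi$ accordingly.

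Let $\mathrm{OPT}$ and $\mathrm{ANON}$ be the suprema of expected revenue over all mechanisms and over anonymous mechanisms. We assume $\mathrm{OPT}>0$. Define
$$\rho(k)=\sup\ \mathrm{OPT}/\mathrm{ANON},$$
where the supremum is over all $n$, all position environments and all $k$-ambiguous instances. Define $\rho_{\rm reg}(k)$ in the same way for regular instances.

### Previous results

Tzamos and Wilkens [TW] proved $\rho(k)\le(3e^2+2)k$ using their *decreasing price mechanism* (DPM). Their lower bounds, applied to $k+1$ bidders, give $\rho(k)\ge k+1$ and $\rho_{\rm reg}(k)=\Omega(\log k)$. They left open whether $\rho_{\rm reg}(k)=\Theta(\log k)$.

Later work has concentrated on a single anonymous price or reserve for regular bidders.

- For one item, the tight ratio of anonymous pricing is about $2.62$ [JLQTX].
- For $m$ units, the tight ratio of an anonymous price or reserve is $\Theta(\log m)$ [JJLZ]. The lower bound holds even for disjoint supports.
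- The ratio becomes constant if every bidder's monopoly revenue is a negligible fraction of the optimum [JL].

I know of no improvement on [TW] in terms of $k$. For regular $k$-ambiguous bidders and $m$ units, the best previous guarantee was therefore $O(\min\{k,\log m\})$.

### New results

**Theorem 1.** As $k\to\infty$,
$$\rho(k)=k+\ln k-\ln\ln k+O(1).$$
Moreover, $\rho(k)\le k+2\ln k+5$ for every $k\ge1$.

**Theorem 2.** For every $k\ge1$,
$$\rho_{\rm reg}(k)\le 2\ln k+8.$$
As $k\to\infty$, $\rho_{\rm reg}(k)\ge2\ln k-O(\ln\ln k)$.

Both lower bounds hold for digital goods and against all randomized anonymous mechanisms. The lower bound in Theorem 2 uses only uniform distributions.

**Theorem 3.** There are $k$-ambiguous digital goods instances with uniform distributions on which every DPM, and hence every lottery over DPMs, earns $O(1/k)\cdot\mathrm{OPT}$.

The explicit bound in Theorem 1 is below $(3e^2+2)k$ for every $k\ge 1$. For digital goods with $k=1$, [TW] give a separate bound of $5$, which we do not improve.

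### Ideas and credit

An anonymous mechanism must price a bidder from the unordered multiset of the other bids. Removing her bid lowers by one the number of bids above each threshold that she exceeds. Estimating her rank is thus a change-point problem. Cumulative sums, in the style of Page [P], solve it to within $O(k^2)$ ranks. A related question, detecting a deleted point in a perturbed lattice, is studied in [PS].

The lower bounds show that binomial noise can hide the missing bidder. That calculation follows the privacy-loss method from differential privacy [DRV]. The benchmark $B_m$ below, the division into blocks of $k$ bidders, and the use of rare, very high values come from [TW]. The decomposition of position auctions into multi-unit auctions is standard.

We use Hoeffding's lemma and two other standard inequalities.

- **Bounded differences** (Hoeffding, McDiarmid). If changing the $j$-th of several independent inputs changes $\Phi$ by at most $c_j$, then $\Pr[\Phi\ge \mathbb E\Phi+t]\le\exp(-2t^2/\sum_j c_j^2)$.
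- **Ville's inequality.** A nonnegative supermartingale started at $1$ reaches $c$ with probability at most $1/c$.

All implied constants are absolute.

## 2. Preliminaries

Let $v_{(j)}$ be the $j$-th highest value, and put
$$N(t)=\#\{i:v_i\ge t\},\qquad \alpha=\sup_p p\Pr[N(p)\ge1].$$
Let $A_m$ be the value of $\mathrm{ANON}$ in the $m$-unit environment.

### Price rules

A *price rule* maps a multiset of $n-1$ bids to a price. It defines an $m$-unit mechanism as follows.

1. Rank the bids, breaking ties by a uniformly random order.
2. Offer each bidder the price that the rule assigns to the other bids.
3. A bidder wins if she is among the top $m$ and bids at least her offer. She then pays the larger of her offer and the $m$-th highest other bid (taken to be $0$ if $m=n$).

This mechanism is feasible and anonymous. Every winner pays her critical bid, so it is truthful and individually rational.

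By $k$-ambiguity, only bidders $1,\dots,i+k$ can have value at least $a_i$. Hence
$$\text{every bidder } i\le m-k \text{ is always among the top } m. \tag{1}$$
The constant rule $p$ gives
$$A_m\ge p\,\mathbb E\min\{N(p),m\}. \tag{2}$$
In particular,
$$R_i\le\alpha\le A_m,\qquad a_j\le A_m/j\quad(j\le m). \tag{3}$$

### Payments

By Myerson's characterization [M], in any mechanism $x_i(\cdot,v_{-i})$ is nondecreasing and
$$\pi_i(v)\le v_ix_i(v)-\int_0^{v_i}x_i(z,v_{-i})\,dz.$$
Let $U$ be an independent uniform variable on $[0,1]$. Put $P_i=\inf\{z:x_i(z,v_{-i})>U\}$, with $\inf\emptyset=\infty$. The payment bound becomes
$$\pi_i(v)\le \mathbb E_U\big[P_i\,\mathbf 1\{x_i(v)>U\}\big]. \tag{4}$$
The pair $(P_i,U)$ is independent of $v_i$. The event $x_i(v)>U$ implies both $P_i\le v_i$ and $U<s_1$.

### Benchmarks

Put $w_m=s_m-s_{m+1}$, with $s_{n+1}=0$, and define
$$B_m=\sum_{i\le k+1}R_i+\sum_{j\le m}a_j,\qquad B'_m=2\alpha+\sum_{j\le m}\mathbb E\min\{v_{(j)},2\alpha\}.$$

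**Lemma 4.**

(a) $\mathrm{ANON}\ge\sum_m w_mA_m$.

(b) For $k$-ambiguous instances, $\mathrm{OPT}\le\sum_m w_mB_m$.

(c) For regular instances, $\mathrm{OPT}\le\sum_m w_mB'_m$.

*Proof.* (a) Take an anonymous $m$-unit mechanism for each $m$, and add their allocations and payments with weights $w_m$. This preserves truthfulness, individual rationality and anonymity.

Any $j$ bidders receive total weight at most $\sum_mw_m\min\{j,m\}=s_1+\dots+s_j$. So the allocation vector is weakly majorized by $s$. Such a nonnegative vector is the image of $s$ under a doubly substochastic matrix, and such a matrix is a convex combination of partial permutation matrices [MO, Chapter 2]. The allocation is therefore feasible.

(b) By (4), bidder $i$ pays at most $s_1R_i$ in expectation. Use this for $i\le k+1$. A bidder $i\ge k+2$ pays at most $x_i(v)a_{i-k-1}$, so these bidders together pay at most $\sum_js_ja_j$. The total is $\sum_mw_mB_m$.

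(c) Let $\tau=2\alpha$ and $q_i=\Pr[v_i\ge\tau]$. The definition of $\alpha$ gives $\prod_i(1-q_i)\ge1/2$, so
$$\sum_i\frac{q_i}{1-q_i}\le\prod_i\frac1{1-q_i}-1\le1.$$
Let $p\ge\tau$ and suppose $u_0=\Pr[v_i\ge p]>0$. For $q_i<u<1$, concavity and nonnegativity give
$$u\tau\ge uV_i(u)\ge(1-u)\,u_0V_i(u_0)\ge(1-u)\,u_0p.$$
Letting $u\downarrow q_i$, we get $p\Pr[v_i\ge p]\le\tau q_i/(1-q_i)$ for all $p\ge\tau$.

Now sum (4) over $i$. The terms with $P_i>\tau$ contribute at most $s_1\sum_i\tau q_i/(1-q_i)\le s_1\tau$ in expectation. The terms with $P_i\le\tau$ contribute at most
$$\mathbb E\sum_ix_i(v)\min\{v_i,\tau\}\le\sum_js_j\,\mathbb E\min\{v_{(j)},\tau\}.$$
These two bounds add up to $\sum_mw_mB'_m$. ∎

It therefore suffices to bound $B_m/A_m$ and $B'_m/A_m$ for each $m$. **In Sections 3 and 4 we fix $m$ and scale the values so that $A_m=1$.**

## 3. Locating the missing bidder

Let $L=\lceil n/k\rceil$. *Block $h$* consists of the bidders $i$ with $(h-1)k<i\le hk$. Put $t_l=a_{lk}$.

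For $1\le l<L$, the bidders in blocks $1,\dots,l$ always have value at least $t_l$. By $k$-ambiguity, the bidders in blocks $l+2,l+3,\dots$ never do. Thus
$$\xi_l=N(t_l)-\mathbb EN(t_l)$$
depends only on block $l+1$. The $\xi_l$ are independent, and each is a centered sum of at most $k$ independent Bernoulli variables.

**The locating rule.** Given the multiset $\omega$ of other bids, let $N_\omega(t)$ be the number of its elements that are at least $t$. Compute
$$S_u=\sum_{l=1}^{u-1}\Big(\mathbb EN(t_l)-N_\omega(t_l)-\tfrac12\Big),\qquad u=1,\dots,L.$$
Let $\hat u$ be the smallest minimizer of $S_u$. Offer the price $t_{\hat u+4k}$.

**Lemma 5.** With probability at least $(1-e^{-2})^2$, the price offered to bidder $i$ lies in $[a_{i+8k^2-1},\,a_i]$.

*Proof.* Let $i$ be in block $h$, and write $d=4k$. Since $N_\omega(t)=N(t)-\mathbf 1\{v_i\ge t\}$,
$$S_{l+1}-S_l=\begin{cases}\phantom{-}\frac12-\xi_l,& l\ge h,\\[2pt] -\frac12-\xi_l,& l\le h-2.\end{cases}$$
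If $\hat u\ge h+d$, then $S_{\hat u}\le S_h$, so the following event occurs:
$$\mathcal E_+:\quad \xi_h+\dots+\xi_{h+u-1}\ge u/2\ \text{ for some } u\ge d.$$
If $\hat u\le h-1-d$, then $S_{\hat u}\le S_{h-1}$, so the following event occurs:
$$\mathcal E_-:\quad -(\xi_{h-2}+\dots+\xi_{h-1-u})\ge u/2\ \text{ for some } u\ge d.$$

Hoeffding's lemma gives $\mathbb E e^{\pm2\xi_l/k}\le e^{1/(2k)}$. Therefore
$$\exp\Big(\frac2k(\xi_h+\dots+\xi_{h+u-1})-\frac u{2k}\Big)$$
is a nonnegative supermartingale in $u$, started at $1$. On $\mathcal E_+$ it reaches $e^{d/(2k)}=e^2$. So $\Pr[\mathcal E_+]\le e^{-2}$, and likewise $\Pr[\mathcal E_-]\le e^{-2}$.

The two events involve disjoint sets of the $\xi_l$, so they are independent. If neither occurs, then $h\le\hat u+d\le h+2d-1$. In that case
$$i\le(\hat u+d)k\le i-1+2dk=i+8k^2-1.\qquad∎$$

A bidder always accepts a price of at most $a_i$. By (1) and Lemma 5, the locating rule earns at least $(1-e^{-2})^2\sum_{i=1}^{m-k}a_{i+8k^2-1}$. This is at most $A_m=1$, so
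$$\sum_{8k^2\le j\le m}a_j\le(1-e^{-2})^{-2}<1.34. \tag{5}$$

**Proof of the explicit bound in Theorem 1.** Use (3), (5) and $\sum_{j<r}1/j\le\ln r+0.58$ to get
$$\sum_{j\le m}a_j\le\ln(8k^2)+0.58+1.34\le2\ln k+4. \tag{6}$$
Since $R_i\le1$, we have $B_m\le k+2\ln k+5$. Apply Lemma 4. ∎

**Proof of the upper bound in Theorem 2.** Let $K=8k^2+k$. By (2) and $\alpha\le1$,
$$\sum_{j\le\min\{m,K\}}\mathbb E\min\{v_{(j)},2\alpha\}\le\int_0^2\mathbb E\min\{N(t),m,K\}\,dt\le\int_0^2\min\{K,1/t\}\,dt=1+\ln(2K).$$
For $j>K$, $k$-ambiguity gives $v_{(j)}\le a_{j-k-1}$. By (5), the terms with $K<j\le m$ sum to at most $1.34$. Hence
$$B'_m\le2+1+\ln(18k^2)+1.34<2\ln k+8.$$
Apply Lemma 4. ∎

For each $m$, these two proofs use only the better of a single price and the locating rule.

## 4. The sharp upper bound in Theorem 1

Let $k$ be sufficiently large. If $n\le k+1$, then $\mathrm{OPT}\le s_1\sum_iR_i\le(k+1)\mathrm{ANON}$, by (3), (4) and Lemma 4(a). So assume $n\ge k+2$. Put
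$$\Delta=\sum_{i\le k+1}(1-R_i),\qquad r_0=\frac{k^2}{\ln k}.$$
Every term of $\Delta$ is nonnegative, and $B_m=k+1-\Delta+\sum_{j\le m}a_j$. It suffices to prove
$$\sum_{j\le m}a_j\le\Delta+\ln k-\ln\ln k+O(1). \tag{7}$$

The next two lemmas rest on the same observation. If one bidder alone can yield almost all of $A_m$, then even a weak test that distinguishes her from other bidders limits what those bidders can be worth.

**Lemma 6.** $\sum_{j\le\min\{k,m\}}a_j\le\Delta+O(1)$.

*Proof.* Let $\kappa=\min\{k,m\}$ and $J=\{j\le\kappa:a_j\ge8/\kappa\}$. The indices $j\le\kappa$ outside $J$ contribute at most $8$. We may assume that $J=\{1,\dots,j^*\}$ is nonempty. By (3), $j^*\le k/8$.

*Choosing partners.* For integers $y\ge0$ we have $\min\{y,m\}\ge m(1-(1-1/m)^y)$. By independence,
$$\mathbb E\min\{N(t),m\}\ge m\big(1-e^{-\mathbb EN(t)/m}\big)\ge\tfrac12\min\{\mathbb EN(t),m\}.$$
For $j\in J$, (2) now gives $\min\{\mathbb EN(a_j),m\}\le2/a_j\le\kappa/4<m$. Thus
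$$\mathbb EN(a_j)\le2/a_j\le k/4.$$
It follows that at least $k/2$ of the first $k+1$ bidders satisfy $\Pr[v_i\ge a_{j^*}]\le1/2$. None of them is in $J$. Assign to each $j\in J$ a distinct partner $j'$ among them.

*Claim.* For each $j\in J$,
$$(1-R_j)+(1-R_{j'})\ge\frac{\sqrt{a_j}}{20}-\frac4m. \tag{8}$$

This is clear if $R_j$ or $R_{j'}$ is at most $1/2$. Otherwise, choose prices $p,p'\ge1/2$ whose revenues from $j,j'$ are arbitrarily close to $R_j,R_{j'}$.

Let $Z$ count the bidders other than $j,j'$ with value at least $a_j$. Then $\operatorname{Var}Z\le\mathbb EZ\le2/a_j$. By Chebyshev's inequality, $|Z-\mathbb EZ|<2/\sqrt{a_j}$ with probability at least $1/2$. This range contains at most $5/\sqrt{a_j}$ integers. So some integer $z$ has $\Pr[Z=z]\ge\sqrt{a_j}/10$.

Consider the rule that offers $p$ if at most $z$ of the other bids are at least $a_j$, and offers $p'$ otherwise.

- Bidder $j$ is offered $p$ with probability $u\ge\Pr[Z<z]+\frac12\Pr[Z=z]$.
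- Bidder $j'$ is offered $p'$ with probability $u'=\Pr[Z\ge z]$, because $v_j\ge a_j$ always.

Thus $u+u'\ge1+\sqrt{a_j}/20$.

By (2), $\Pr[N(1/2)\ge m]\le2/m$. So, outside an event that depends only on the other bids and has probability at most $2/m$, any bid of at least $1/2$ is among the top $m$. Counting only the payments of $j$ and $j'$, and passing to the limit in $p,p'$, we get
$$1\ge R_j\Big(u-\frac2m\Big)+R_{j'}\Big(u'-\frac2m\Big)\ge u+u'-(1-R_j)-(1-R_{j'})-\frac4m.$$
This proves (8).

The pairs are disjoint and $|J|\le m$, so summing (8) gives $\sum_{j\in J}\sqrt{a_j}/20\le\Delta+4$. For $j\ge400$, (3) gives $a_j\le\sqrt{a_j}/20$. The indices $j<400$ contribute $O(1)$. ∎

**Lemma 7.** If $R_i>1-k^{-1/2}$ for some $i\le k+1$, then $\sum_{r_0<r\le m}a_r=O(1)$.

*Proof.* Put $\delta=k^{-1/2}$, and choose $p$ with $p\Pr[v_i\ge p]\ge1-\delta$. Fix an integer $r$ with $r_0<r\le\min\{m,8k^2\}$. Let $M=\lfloor r/(4k)\rfloor$, so that $r/(8k)\le M\le2k$. Define
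$$T=\sum_{l=2}^{M+1}N(t_l),\qquad G(\theta)=\Pr[T\ge\theta].$$
Up to an additive constant, $T$ is a sum of at most $Mk$ independent Bernoulli variables.

Bidder $i$ always contributes $M$ to $T$, so $T$ is independent of $v_i$. Every bidder in $Q=\{(M+2)k+1,\dots,r-k\}$ always contributes $0$ to $T$ and has value at least $a_r$. Also $|Q|\ge r/2$. By (1), bidder $i$ and all bidders in $Q$ are always among the top $m$.

For real $\theta$, consider the rule that offers $a_r$ if $\sum_{l=2}^{M+1}N_\omega(t_l)\ge\theta$, and offers $p$ otherwise. The sum equals $T-M$ for bidder $i$, and $T$ for a bidder in $Q$. Write $\beta=ra_r/2$, which is at most $1/2$ by (3). The revenue of this rule shows that
$$1\ge(1-\delta)\big(1-G(\theta+M)\big)+\beta G(\theta).$$
Hence $G(\theta+M)\ge\beta G(\theta)-\delta$ for every $\theta$. Iterating $u$ times gives
$$G(\theta+uM)\ge\beta^uG(\theta)-2\delta.$$

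Take $u=\lceil\sqrt{k\ln k/M}\,\rceil$ and $\theta=\mathbb ET-uM/2$. Since $e^{-u^2M/(2k)}\le\delta$, the bounded differences inequality gives $G(\theta)\ge1-\delta$ and $G(\theta+uM)\le\delta$. Therefore
$$\beta^u\le\frac{3\delta}{1-\delta}\le k^{-1/4}.$$
We have $u\le6k\sqrt{(\ln k)/r}$. Using $e^{-y}\le1/y$,
$$\beta\le e^{-(\ln k)/(4u)}\le\frac{4u}{\ln k}\le24\sqrt{r_0/r}.$$
Thus $a_r\le48\sqrt{r_0}\,r^{-3/2}$. These bounds sum to $O(1)$ over $r>r_0$. The indices $r>8k^2$ are covered by (5). ∎

**Proof of (7).** If $R_i\le1-k^{-1/2}$ for all $i\le k+1$, then $\Delta\ge\sqrt k$, and (7) follows from (6).

Otherwise, Lemmas 6 and 7 cover the indices $j\le k$ and $j>r_0$. By (3), the remaining indices contribute at most
$$\sum_{k<j\le r_0}\frac1j\le\ln\frac{r_0}k=\ln k-\ln\ln k.$$
This proves (7). By Lemma 4, $\rho(k)\le k+\ln k-\ln\ln k+O(1)$. ∎

## 5. Lower bounds

From now on the environment is digital goods, so $\mathrm{OPT}=\sum_iR_i$. We take $k$ sufficiently large.

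For probability measures, write $\mu'\preceq_{\varepsilon,\delta}\mu$ if $\mu'(E)\le e^\varepsilon\mu(E)+\delta$ for every event $E$. Integrating over level sets gives the same inequality for expectations of $[0,1]$-valued functions. In particular, the relation is preserved when the same randomized map is applied to both measures.

### 5.1 Two tools

**Lemma 8.** Let $\mu_i$ be the law of the multiset $v_{-i}$. Suppose that some $\mu$ satisfies $\mu_i\preceq_{\varepsilon_i,\delta}\mu$ for all $i$, and that
$$\Psi(p):=\sum_ie^{\varepsilon_i}\,p\Pr[v_i\ge p]\le1+\eta\qquad\text{for all }p.$$
If $\mathrm{OPT}\ge\Gamma>0$, then $\mathrm{OPT}/\mathrm{ANON}\ge\Gamma/(1+\eta+\delta\Gamma)$.

*Proof.* In an anonymous mechanism, the price $P_i$ in (4) equals $P(U,\omega)$. Here $\omega$ is the multiset $v_{-i}$, and the function $P$ does not depend on $i$.

Let $\psi_i(\omega)\in[0,R_i]$ be the expected revenue from posting the random price $P(U,\omega)$ to bidder $i$. By (4), the mechanism earns at most
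$$\sum_i\int\psi_i\,d\mu_i\le\int\sum_ie^{\varepsilon_i}\psi_i\,d\mu+\delta\sum_iR_i\le1+\eta+\delta\,\mathrm{OPT}.$$
The lemma follows because $y/(1+\eta+\delta y)$ is increasing in $y$. ∎

A **ladder** has disjoint cells $I_0>I_1>\dots>I_L$ in $(0,\infty)$, with a probability measure $\nu_l$ on each $I_l$. Its bidders are divided into groups.

- Group $0$ has $n_0\ge0$ bidders with distribution $\nu_0$.
- For $1\le l\le L$, group $l$ has $n_l\ge12$ bidders with distribution $q_l\nu_{l-1}+(1-q_l)\nu_l$, where $q_l\in[\frac13,\frac23]$.

Bidders are numbered in group order. Let $\mu^{(h)}$ be the law of the multiset of values when one bidder of group $h$ is removed.

**Lemma 9.** Let $h\ne h'$ be nonempty groups. Let $\Lambda$ be the set of $l\ge1$ between $h$ and $h'$ inclusive. If $\sum_{l\in\Lambda}1/n_l\le V\le\lambda$, then $\mu^{(h)}\preceq_{\varepsilon,\delta}\mu^{(h')}$ with
$$\varepsilon=36\sqrt{\lambda V},\qquad\delta=e^{-\lambda}+2\sum_{l=1}^Le^{-n_l/72}.$$

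*Proof.* For $1\le l\le L$, let $Y_l$ be the number of remaining values in $I_0\cup\dots\cup I_{l-1}$, minus $n_0+\dots+n_{l-1}$. The vector $Y$ determines all cell counts. Given these counts, the multiset consists of independent samples from the $\nu_l$, whichever bidder was removed. So it suffices to compare the laws of $Y$.

Let $f_l$ and $g_l$ be the mass functions of $\mathrm{Bin}(n_l,q_l)$ and $\mathrm{Bin}(n_l-1,q_l)$. When a bidder of group $h$ is removed, the $Y_l$ are independent, with mass functions
$$f_l(y)\ \ (l<h),\qquad g_l(y)\ \ (l=h),\qquad f_l(y+1)\ \ (l>h).$$
Coordinates outside $\Lambda$ have the same law under $h$ and $h'$. For $0\le y\le n_l-1$,
$$\frac{f_l(y)}{g_l(y)}=\frac{n_l(1-q_l)}{n_l-y},\qquad\frac{f_l(y+1)}{g_l(y)}=\frac{n_lq_l}{y+1}.$$

Let $J_l=[n_lq_l-n_l/6,\ n_lq_l+n_l/6]$, which lies in $[n_l/6,5n_l/6]$. On $J_l$, the log-likelihood ratio $\varphi_l$ of coordinate $l$, for $h$ against $h'$, is a difference of two of the functions
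$$0,\qquad\ln\frac{n_l(1-q_l)}{n_l-y},\qquad\ln\frac{n_lq_l}{y+1}.$$
Hence, on $J_l$,
$$|\varphi_l(n_lq_l)|\le3/n_l,\qquad|\varphi_l'|\le12/n_l,\qquad|\varphi_l''|\le72/n_l^2.$$
Extend $\varphi_l$ to $\mathbb R$ by its tangent lines at the endpoints of $J_l$.

All probabilities below are under $h$. We have $|\mathbb EY_l-n_lq_l|\le1$ and $\operatorname{Var}Y_l\le n_l/4$. Taylor's theorem at $n_lq_l$ gives
$$\mathbb E\varphi_l(Y_l)\le\frac3{n_l}+\frac{12}{n_l}+\frac{36}{n_l^2}\Big(\frac{n_l}4+1\Big)\le\frac{27}{n_l}.$$
Let $\Phi=\sum_{l\in\Lambda}\varphi_l(Y_l)$. Each $Y_l$ is a constant plus at most $n_l$ Bernoulli variables, and each of these changes $\Phi$ by at most $12/n_l$. The squared differences sum to at most $144V$. Therefore
$$\Pr[\Phi>\varepsilon]\le\Pr\big[\Phi>27V+9\sqrt{\lambda V}\big]\le e^{-\lambda}.$$
Also,
$$\Pr[Y_l\notin J_l]\le\Pr\big[|Y_l-\mathbb EY_l|\ge n_l/12\big]\le2e^{-n_l/72}.$$
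So, outside an event of probability at most $\delta$, the likelihood ratio equals $e^\Phi\le e^\varepsilon$. ∎

### 5.2 The lower bound in Theorem 1

**Construction.** Put
$$\sigma=\lceil k^{1/3}\rceil,\quad M=\lfloor k/2\rfloor,\quad L=\lfloor k/\ln k\rfloor,\quad\lambda=3\ln k,\quad\gamma_h=36\sqrt{\lambda\Big(\frac1\sigma+\frac{3h}k\Big)}.$$
Take the ladder with all $q_l=1/2$, with group sizes
$$n_0=\sigma,\qquad n_1=k+1-\sigma,\qquad n_2=\sigma,\qquad n_l=M\quad(3\le l\le L),$$
and with one-point cells
$$I_l=\{z_l\},\qquad z_l=\frac{e^{-\gamma_{l+1}}}{(l+3)M}.$$
Set $\varepsilon_i=36\sqrt{3\lambda/k}$ in group $0$, $\varepsilon_i=0$ in group $1$, and $\varepsilon_i=\gamma_h$ in group $h\ge2$.

Groups $0$ and $1$ consist of the first $k+1$ bidders. Modify these bidders independently: with probability $e^{-\varepsilon_i}k^{-3i}$, replace the value of bidder $i$ by $k^{3i}$.

**Ambiguity.** A bidder $i\ge k+2$ lies in a group $l\ge2$ and has $b_i=z_{l-1}$. Since $n_{l-1}+n_l\le k+1$, bidder $i-k-1$ lies in a group of index at most $l-2$. So $a_{i-k-1}\ge z_{l-2}>b_i$, and the instance is $k$-ambiguous.

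**Indistinguishability.** Let $\mu$ be the law $\mu^{(1)}$ of the unmodified ladder. Apply Lemma 9 with $h'=1$, using $V=3/k$ for $h=0$ and $V=1/\sigma+3h/k$ for $h\ge2$. The modification changes each $\mu_i$ by $O(k^{-3})$ in total variation. Hence $\mu_i\preceq_{\varepsilon_i,\delta}\mu$ for all $i$, with $\delta=O(k^{-3})$.

**Single prices.** If $p\le z_0$, let $l$ be the largest index with $z_l\ge p$. Only groups $0,\dots,l+1$ can afford $p$. They contain at most $(l+3)M$ bidders, each with $\varepsilon_i\le\gamma_{l+1}$. Thus $\Psi(p)\le1$.

If $p>z_0$, only the rare values matter. Let $j\ge1$ be least with $k^{3j}\ge p$. Then
$$\Psi(p)\le k^{3j}\sum_{i\ge j}k^{-3i}=1+O(k^{-3}).$$

**Optimal revenue.** Charge $k^{3i}$ to bidder $i\le k+1$, and charge $z_l$ to group $l\ge3$. Using $e^{-y}\ge1-y$,
$$\mathrm{OPT}\ge k+1-36\sigma\sqrt{3\lambda/k}+\sum_{l=3}^L\frac{1-\gamma_{l+1}}{l+3}.$$
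Here $\sigma\sqrt{\lambda/k}=o(1)$, and
$$\sum_{l=3}^L\frac{\gamma_{l+1}}{l+3}=O\Big(\sqrt{\lambda/\sigma}\,\ln L+\sqrt{\lambda L/k}\Big)=O(1).$$
So $\mathrm{OPT}\ge\Gamma:=k+\ln k-\ln\ln k-C$ for an absolute constant $C$. Lemma 8 gives $\mathrm{OPT}/\mathrm{ANON}\ge\Gamma-o(1)$. This completes the proof of Theorem 1. ∎

### 5.3 The lower bound in Theorem 2

Given $z_0>\dots>z_{L+1}>0$, a **uniform ladder** has cells $I_l=(z_{l+1},z_l]$ and an empty group $0$. Group $l\ge1$ is uniform on $I_{l-1}\cup I_l$. Thus $\nu_l$ is uniform on $I_l$, and
$$q_l=\frac{z_{l-1}-z_l}{z_{l-1}-z_{l+1}}.$$
If every group has at most $k/3$ bidders, the instance is $k$-ambiguous. Indeed, for $i\ge k+2$ in group $l$, bidder $i-k-1$ lies in a group of index at most $l-3$. So $a_{i-k-1}\ge z_{l-2}>z_{l-1}=b_i$.

**Construction.** Put $M=\lfloor k/3\rfloor$, $D=\lceil\ln^3k\rceil$, $L=\lfloor k/\ln^3k\rfloor$ and $c_u=\min\{u^2,M\}$. Take the uniform ladder with
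$$n_l=c_{l+D}\ \ (l\ge1),\qquad C_l=\sum_{u=1}^{l+D}c_u,\qquad z_l=1/C_l.$$
Since $c_u/u^2$ is nonincreasing, $c_1+\dots+c_u\ge uc_u/3$. Hence, uniformly in $l\ge1$, both $C_l/C_{l-1}$ and $n_{l+1}/n_l$ are $1+O(1/D)$. As $z_{l-1}-z_l=n_l/(C_{l-1}C_l)$, it follows that $q_l=\frac12+O(1/D)$. So $q_l\in[\frac13,\frac23]$, as a ladder requires.

**Indistinguishability.** We have $\sum_{l=1}^L1/n_l\le1/D+L/M=O(\ln^{-3}k)$, and $n_l\ge D^2$ for $l\ge1$. Lemma 9 with $\lambda=\ln k$ gives $\mu_i\preceq_{\varepsilon,\delta}\mu^{(1)}$ for all $i$, with $\varepsilon=O(1/\ln k)$ and $\delta=O(1/k)$.

**Single prices.** At most $C_{l+1}$ bidders can afford a price in $I_l$. A price of at most $z_{L+1}$ earns at most $1$, and a price above $z_0$ earns nothing. Thus
$$\Psi(p)\le e^\varepsilon\max_l\frac{C_{l+1}}{C_l}=1+O(1/\ln k).$$

**Optimal revenue.** Charging $z_{l+1}$ to group $l$ gives
$$\mathrm{OPT}\ge\sum_{l=1}^L\frac{n_l}{C_{l+1}}\ge\big(1-O(1/D)\big)\sum_{l=1}^L\frac{C_l-C_{l-1}}{C_{l-1}}\ge\big(1-O(1/D)\big)\ln\frac{C_L}{C_0}.$$
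Since $C_L\ge LM/3$ and $C_0\le D^3$, we may take $\Gamma=2\ln k-O(\ln\ln k)$. Lemma 8 gives $\mathrm{OPT}/\mathrm{ANON}\ge\Gamma-O(1)$. This completes the proof of Theorem 2. ∎

## 6. Decreasing prices lose a linear factor

A DPM [TW] is given by prices $p_1\ge\dots\ge p_n$. Say that index $j$ *fails* if $N(p_j)<j$, and is *tight* if $N(p_j)=j$. Let $W+1$ be the first failing index, with $W=n$ if none fails. The $W$ highest bidders win. The winner of rank $i$ pays $p_j$, where $j\ge i$ is the first tight index.

If $W\ge1$, then $W$ is tight. So every payment is $p_j$ for some tight index $j\le W$.

**Proof of Theorem 3.** Put $M=\lfloor k/3\rfloor$ and $L=\lfloor e^{M/18}\rfloor$. Take the uniform ladder with $n_l=M$ for $l\ge1$ and $z_l=1/((l+2)M)$. It is $k$-ambiguous, and $q_l=\frac{l+3}{2l+4}\in[\frac12,\frac23]$. Moreover,
$$\mathrm{OPT}\ge\sum_{l=1}^LMz_{l+1}=\sum_{l=1}^L\frac1{l+3}=\Omega(k).$$
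We show that every DPM earns at most $77$.

Payments lying in $I_l$ total at most $(l+1)Mz_l\le1$. Payments of at most $z_{L+1}$ also total at most $1$. Let $E_l$ be the event that some tight index $j\le W$ has $p_j\in I_l$. The expected revenue is then at most
$$3+\sum_{l=1}^{L-1}\Pr[E_l].$$
Let $F_l$ be the event that $W<n$ and $p_{W+1}\in I_{l-1}\cup I_l$. Each outcome lies in at most two of the $F_l$, so $\sum_l\Pr[F_l]\le2$.

Fix $1\le l\le L-1$. Let $X_u\sim\mathrm{Bin}(M,q_u)$ count the bidders of group $u$ whose values lie in $I_{u-1}$. These counts are independent. Except with probability $2e^{-M/18}$, both $X_l$ and $X_{l+1}$ are at least $M/3$.

Condition on such a vector $X=y$. Delete a uniformly chosen value in $I_{l-1}$ and insert a fresh uniform value in $I_{l+1}$. The resulting multiset has the law of the values conditioned on $X=y'$, where $y'$ is $y$ with coordinates $l$ and $l+1$ each lowered by one. Also,
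$$\frac{\Pr[X=y]}{\Pr[X=y']}=\prod_{u\in\{l,l+1\}}\frac{(M-y_u+1)\,q_u}{y_u\,(1-q_u)}\le36.$$

Suppose that $E_l$ held before the move, with tight index $j$. The move lowers $N(p_j)$ by one, so $j$ now fails. Indices with price above $z_{l-1}$ precede $j$ and keep their counts, so they still do not fail. The first failing price therefore lies in $[p_j,z_{l-1}]$, which means that $F_l$ holds after the move.

Thus $\Pr[E_l\mid X=y]\le\Pr[F_l\mid X=y']$. The map $y\mapsto y'$ is injective, so summing over $y$ gives
$$\Pr[E_l]\le36\Pr[F_l]+2e^{-M/18}.$$
The expected revenue is at most $3+72+2Le^{-M/18}\le77$. ∎
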